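\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\To}{\longrightarrow}
\newcommand{\mass}{\operatorname{m}}
\newcommand{\conv}{\operatorname{conv}}

\title[The Riesz--Kantorovich formula]{Domains and ranges for the Riesz--Kantorovich formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the vector lattices $E$ such that the modulus of an operator defined on $E$, whenever it exists, is given by the Riesz--Kantorovich formula: they are those whose nonzero Archimedean quotients all have atoms. We also solve the corresponding problem for the range space among separable Banach lattices, where the condition is that the order continuous part be order dense. In particular, the formula fails for an operator on $C[0,1]$ whose modulus has rank one.
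\end{abstract}

\maketitle

\section{Introduction}

Let $E$ and $F$ be vector lattices, always assumed to be real and Archimedean. A linear operator $T:E\To F$ has a \emph{modulus} if there is a least operator $|T|:E\To F$ among those $S$ for which $S-T$ and $S+T$ are positive. When $F$ is Dedekind complete, every order bounded operator has a modulus, which is computed by the Riesz--Kantorovich formula
\begin{equation}\label{RK}
|T|x=\sup\{Ty : |y|\leq x\},\qquad x\in E_+.
\end{equation}
The usual formulas for $T^+$, $S\vee T$ and $S\wedge T$ are reformulations of this one. For an arbitrary $F$, if all the suprema in \eqref{RK} exist, then they define the modulus. We are concerned with the converse. Unexplained terminology can be found in \cite{AB,LZ,MN}.

\begin{defn}
The pair $(E,F)$ has the \emph{Riesz--Kantorovich property} if \eqref{RK} holds for every operator $T:E\To F$ that has a modulus.
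\end{defn}

For a long time it was unknown whether every pair has this property; see \cite{AT} for the problem and \cite{ATY} for the role of the formula in equilibrium theory. Elliott \cite{Elliott} gave a counterexample, an operator from $L_1[0,1]$ into a space $C(K)$. This leaves the problem of deciding for which spaces the formula is valid. Apart from the Dedekind completeness of $F$, several sufficient conditions are known. For Banach lattices, it is enough that $E$ be atomic with order continuous norm, by the work of van Rooij \cite{vanRooij}. Operators on the space of eventually constant sequences were studied by Abramovich and Wickstead \cite{AW} and by Wickstead \cite{Wickstead}. Kiervin Starkey and Xanthos \cite{SX} obtained the property in cases that include this domain, the domain $c$, and atomic ranges. Here we give necessary and sufficient conditions, for arbitrary domains and for ranges that are separable Banach lattices.\\

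Let us call a vector lattice \emph{scattered} if each of its nonzero Archimedean quotients has an atom. In Section~\ref{SectionSufficient} we prove the Riesz--Kantorovich property in three situations: when $E$ is scattered, when $F$ is a separable Banach lattice whose order continuous part $F^a$ is order dense, and when $E$ is a Banach lattice with atomic dual and $F=C(K)$. The main work is to show that none of the three conditions can be weakened.\\

Section~\ref{SectionRankOne} contains a construction of operators whose modulus has rank one and does not satisfy \eqref{RK}. The existence of counterexamples being Elliott's theorem, the point of this construction is how little it demands from the two spaces. The domain can be any Banach lattice whose dual is not atomic. In the range we only need a principal ideal $C(K)$ such that $K$ is $ccc$ and has enough closed sets that can be approached from arbitrarily many sides.\\

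In Section~\ref{SectionRanges} we find such closed sets in every separable Banach lattice $F$ in which $F^a$ is not order dense. This gives our first main result, Theorem~\ref{ranges}: \emph{for a separable Banach lattice $F$, the pair $(E,F)$ has the Riesz--Kantorovich property for every $E$ if and only if $F^a$ is order dense in $F$.} A single domain, such as $C[0,1]$ or $L_2[0,1]$, suffices as a test. For $K$ compact and metrizable, we deduce exactly which Banach lattices $E$ make $(E,C(K))$ a pair with the property.\\

The second main result, Theorem~\ref{domains}, is proved in Section~\ref{SectionDomains}: \emph{for a vector lattice $E$, the pair $(E,F)$ has the Riesz--Kantorovich property for every $F$ if and only if $E$ is scattered.} If $E$ is a Banach lattice, it is enough to consider AM-spaces $F$ of no larger density. A different construction is required here, because a Banach lattice may have an atomic dual without being scattered, and a vector lattice may have no nonzero positive functionals at all.\\

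In both theorems the Riesz--Kantorovich property turns out to be equivalent to the pervasiveness property considered in \cite{SX}. Section~\ref{SectionPervasive} shows that, for an individual pair, the two properties are different. We do not characterize the nonseparable ranges; this and a related problem are stated in the last section.

\section{Three sufficient conditions}\label{SectionSufficient}

We write $F^\delta$ for the Dedekind completion of $F$, and $E_x$ for the ideal generated by $x\in E_+$. If $E$ is a Banach lattice and $x>0$, Kakutani's theorem identifies $E_x$ with a vector lattice $C(L)$, in such a way that $x$ becomes the constant one function.

An \emph{atom} is an element $a>0$ with $E_a=\R a$. Its span is a projection band, so there is a lattice homomorphism $\lambda:E\To\R$ with $\lambda(a)=1$ and $\lambda(y)a\leq y$ for all $y\in E_+$. A vector lattice is \emph{atomic} if every nonzero positive element dominates an atom. For a Banach lattice $E$, the atoms of $E^*$ are the nonzero lattice homomorphisms $E\To \R$. If $E^*$ is atomic, then every $\varphi\in E^*_+$ is the pointwise sum of its components along the atoms.

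Following \cite{SX}, we say that $(E,F)$ is \emph{pervasive} if every nonzero positive operator $R:E\To F^\delta$ dominates a nonzero positive operator $U:E\To F$. The next observation is also from \cite{SX}.

\begin{lem}\label{pervasive}
Every pervasive pair has the Riesz--Kantorovich property.
\end{lem}

\begin{proof}
Let $T:E\To F$ have modulus $M$, and let $M_\delta\leq M$ be the modulus of $T$ as an operator into $F^\delta$. If $U:E\To F$ satisfies $0\leq U\leq M-M_\delta$, then $M-U\geq\pm T$, so $U=0$. By pervasiveness $M=M_\delta$. Thus $Mx$ is the supremum of $\{Ty:|y|\leq x\}$ in $F^\delta$, and hence in $F$.
\end{proof}

\begin{defn}
A vector lattice $E$ is \emph{scattered} if $E/J$ has an atom whenever $J$ is a proper ideal such that $E/J$ is Archimedean.
\end{defn}

The quotient $E/J$ is Archimedean exactly when $J$ is relatively uniformly closed \cite[\S 60]{LZ}, and in a Banach lattice this means that $J$ is norm closed. Therefore $C(L)$ is scattered if and only if the compact space $L$ is scattered. A Banach lattice with order continuous norm is scattered if and only if it is atomic, since its closed ideals are projection bands.

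\begin{prop}\label{suffdomain}
If $E$ is scattered, then $(E,F)$ is pervasive for every vector lattice $F$.
\end{prop}

\begin{proof}
Let $R:E\To F^\delta$ be positive and nonzero, let $J=\{y: R|y|=0\}$, and let $q:E\To E/J$ be the quotient map. Then $R=\widetilde Rq$ for a strictly positive operator $\widetilde R$. Since $F^\delta$ is Archimedean, so is $E/J$. Take an atom $a$ of $E/J$, its functional $\lambda$, and $w\in F$ with $0<w\leq \widetilde Ra$. The operator $Uy=\lambda(qy)w$ is positive and nonzero, and $Uy\leq\widetilde R(\lambda(qy)a)\leq Ry$ for $y\in E_+$.
\end{proof}

The \emph{order continuous part} $F^a$ of a Banach lattice $F$ is the set of all $w$ such that every monotone sequence in $[0,|w|]$ is norm convergent. It is a closed and Dedekind complete ideal, and $w\in F^a$ if and only if every disjoint sequence in $[0,|w|]$ is norm null, cf. \cite[Sections 2.3 and 2.4]{MN}.

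\begin{prop}\label{suffrange}
If $F$ is a separable Banach lattice and $F^a$ is order dense in $F$, then $(E,F)$ is pervasive for every vector lattice $E$.
\end{prop}

\begin{proof}
Let $R:E\To F^\delta$ be positive and nonzero. Choose $x\in E_+$ and $w\in F^a$ with $0<w\leq Rx$. By separability there is $e\in F_+$ such that $F_e$ is norm dense. Replacing $e$ by a small multiple, we can assume that $z=(w-e)^+$ is not zero. The vector $e\wedge nz$ is disjoint from $(e-w)^+$ and lies below $w+(e-w)^+$, so $e\wedge nz\leq w$.

If $0\leq y\leq ke$ with $k\in\N$, the increasing sequence $(y\wedge nz)_n$ is therefore contained in $[0,kw]$, and it converges in norm. By density, $(y\wedge nz)_n$ converges for all $y\in F_+$. Hence the band $B$ generated by $z$ is a projection band contained in $F^a$. In particular $B$ is Dedekind complete, and $F^\delta=B\oplus (B^d)^\delta$. Let $U$ be the composition of $R$ with the band projection onto $B$. Then $U$ takes values in $F$, $0\leq U\leq R$ and $Ux\geq z$.
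\end{proof}

For a Banach lattice $E$ and $x>0$, let $\Lambda_x$ be the set of lattice homomorphisms $\lambda:E\To\R$ with $\lambda(x)=1$. Distinct elements $\lambda,\lambda'\in\Lambda_x$ are disjoint in $E^*$, and
\begin{equation}\label{separate}
\text{there is } y\in[0,x] \text{ such that } \lambda(y)=0<\lambda'(y).
\end{equation}
Indeed, if $\lambda(z)\neq\lambda'(z)$, take $y=|z-\lambda(z)x|\wedge x$. In the next proof we stratify the compact space of a principal ideal according to the norms of the point evaluations, as is done in \cite[Section 5]{AMRT}.

\begin{prop}\label{suffdual}
If $E$ is a Banach lattice with atomic dual, then $(E,C(K))$ is pervasive for every compact space $K$.
\end{prop}

\begin{proof}
Write $C(K)^\delta=C(\widetilde K)$, let $R:E\To C(\widetilde K)$ be positive, and suppose that $Rx\neq 0$ for some $x\in E_+$. Identify $E_x$ with $C(L)$, and for $\varphi\in E^*_+$ let $\mu_\varphi$ be the Radon measure on $L$ that represents $\varphi|_{E_x}$. For $\lambda\in\Lambda_x$, the measure $\mu_\lambda$ is the Dirac measure at a point $\pi(\lambda)$. The map $\pi:\Lambda_x\To L$ is weak$^*$ continuous, and it is one-to-one by \eqref{separate}. Since $E^*$ is atomic, each $\mu_\varphi$ is concentrated on a countable subset of $\pi(\Lambda_x)$, and
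\begin{equation}\label{atomic}
\varphi\geq \mu_\varphi(\{\pi(\lambda)\})\,\lambda\qquad\text{for all }\lambda\in\Lambda_x.
\end{equation}
The map $\pi$ is a homeomorphism from the weak$^*$ compact set $\Lambda_x\cap nB_{E^*}$ onto its image $L_n$. Every Radon probability $\nu$ on $L_n$ is of the form $\mu_\varphi$, with $\varphi(y)=\int \pi^{-1}(l)(y)\,d\nu(l)$. So all these probabilities are purely atomic, which means that $L_n$ is scattered \cite[\S 19]{Semadeni}.

For $t\in\widetilde K$, put $\mu_t=\mu_{R^*\delta_t}$. The function $t\mapsto\mu_t(S)$ is upper semicontinuous for each closed $S\subseteq L$. Fix $c>0$ such that the open set $\{t:Rx(t)>c\}$ is nonempty. It is covered by the closed sets $\{t:\mu_t(L_n)\geq c\}$, so one of these contains a nonempty open set $V$, by Baire's theorem. For this $n$, consider the family of closed sets $S\subseteq L_n$ such that $\mu_t(S)\geq c$ for all $t\in V$. As the measures are Radon, the family is stable under intersections of chains, and it has a minimal element $S$.

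Let $\pi(\lambda)$ be an isolated point of $S$. By minimality, for some $\eta>0$ the open set
$$V'=\{t\in V:\mu_t(S\setminus\{\pi(\lambda)\})<c-\eta\}$$
is nonempty. By \eqref{atomic}, $R^*\delta_t\geq\eta\lambda$ for all $t\in V'$. Since $C(K)$ is order dense in $C(\widetilde K)$, there is $w\in C(K)$ with $0<w\leq\eta 1_{V'}$ as functions on $\widetilde K$. Then $Uy=\lambda(y)w$ is the required operator.
\end{proof}

\section{Moduli of rank one}\label{SectionRankOne}

A compact space is $ccc$ if it has no uncountable family of pairwise disjoint nonempty open sets. In such a space every open set $O$ contains a cozero set that is dense in $O$, namely the union of a maximal disjoint family of cozero subsets of $O$.

\begin{defn}
A closed subset $D$ of a compact space is \emph{many-sided} if for every $m\in\N$ there are pairwise disjoint open sets $O_1,\ldots,O_m$ with $D\subseteq \overline{O_1}\cap\dots\cap\overline{O_m}$.
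\end{defn}

For instance, every nonisolated point of a compact metric space gives a many-sided singleton. The next lemma is built on the classical fact that rapidly oscillating signs tend to zero in the weak$^*$ topology while their absolute values do not.

\begin{lem}\label{kernel}
Let $K$ be a $ccc$ compact space, $(D_k)_k$ a sequence of many-sided subsets of $K$, $(\Omega,\mu)$ an atomless probability space and $\varepsilon>0$. There is a weak$^*$ continuous map $h:K\To L_\infty(\mu)$ such that:
\begin{enumerate}
\item $|h(t)|\leq 1$ and $\int|h(t)|\,d\mu\leq\varepsilon$ for all $t\in K$.
\item For each $k$ there are a measurable partition $A_{k,1},\ldots,A_{k,m_k}$ of $\Omega$ and sets $V_{k,1},\ldots,V_{k,m_k}\subseteq K$ such that $D_k\subseteq\overline{V_{k,i}}$ and $|h(t)|\geq 1_{A_{k,i}}$ for all $i\leq m_k$ and $t\in V_{k,i}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a uniformly distributed random variable $\xi:\Omega\To[0,1]$, and define $r:[0,1]\To L_\infty(\mu)$ by
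$$r(0)=0,\qquad r(a)=(-1)^{\lfloor \xi/a\rfloor}\quad\text{for } a>0.$$
This map is weak$^*$ continuous. At $a>0$ this follows from dominated convergence. For continuity at $0$, given $f\in L_1(\mu)$ we have $\int f r(a)\,d\mu=\int_0^1\tilde f(b)(-1)^{\lfloor b/a\rfloor}\,db$, where $\tilde f\in L_1[0,1]$ is the density of the image of $f\,d\mu$ under $\xi$. Approximating $\tilde f$ by step functions, we see that this integral tends to $0$ with $a$.

Choose integers $m_k$ with $\sum_k 1/m_k\leq\varepsilon$, and for each $k$ a partition of $\Omega$ into sets $A_{k,1},\ldots,A_{k,m_k}$ of measure $1/m_k$. Choose also pairwise disjoint open sets $O_{k,1},\ldots,O_{k,m_k}$ whose closures contain $D_k$. Enlarging the first one, we may assume that their union $O_k$ is dense in $K$. Passing to dense subsets, we may further assume that $O_{k,i}=\{g_{k,i}>0\}$ for a continuous $g_{k,i}:K\To[0,1]$.

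For a sequence $s=(i_1,\ldots,i_k)$ of length $|s|=k\geq1$, with $1\leq i_l\leq m_l$, put
$$g_s=\prod_{l\leq k}g_{l,i_l},\qquad B_s=A_{k,i_k}\setminus\bigcup_{l<k}A_{l,i_l},$$
and define
$$h_k(t)=\sum_{|s|=k}1_{B_s}\,r(g_s(t)),\qquad h(t)=\sum_{k=1}^\infty h_k(t).$$
For a fixed $t$ there is at most one $s$ of each length with $g_s(t)>0$, and these sequences extend one another. The corresponding sets $B_s$ are pairwise disjoint, and $|h(t)|$ is the characteristic function of their union. Since $\mu(B_s)\leq 1/m_{|s|}$, we get (1).

Each $h_k$ is weak$^*$ continuous, being a finite sum of such maps. For $f\in L_1(\mu)$,
$$\Big|\int f\sum_{k>n}h_k(t)\,d\mu\Big|\leq\sup\Big\{\int_A|f|\,d\mu:\mu(A)\leq\sum_{k>n}\frac1{m_k}\Big\},$$
and the right-hand side tends to $0$ and does not depend on $t$. So $h$ is weak$^*$ continuous.

Finally, let $V_{k,i}=O_{k,i}\cap\bigcap_{l<k}O_l$. This set is dense in $O_{k,i}$, so its closure contains $D_k$. If $t\in V_{k,i}$, then $g_s(t)>0$ for some $s=(i_1,\ldots,i_k)$ with $i_k=i$. The union of the sets $B_{s'}$ over the initial segments $s'$ of $s$ is $\bigcup_{l\leq k}A_{l,i_l}$, which contains $A_{k,i}$. This proves (2).
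\end{proof}

\begin{lem}\label{toL1}
Let $E$ be a Banach lattice whose dual is not atomic. Then there are an atomless probability $\mu$, a lattice homomorphism $j:E\To L_1(\mu)$ with dense range, and $x_0\in E_+$ with $jx_0=1$.
\end{lem}

\begin{proof}
Take $\varphi>0$ in $E^*$ that dominates no atom, and $x_0\in E_+$ with $\varphi(x_0)=1$. The Hausdorff completion of $E$ under the seminorm $\varphi(|\cdot|)$ is an AL-space $X$, and the canonical map $j_0:E\To X$ is a lattice homomorphism with dense range. If $X$ had an atom $a$, with functional $\lambda$, then $\|a\|\lambda\circ j_0$ would be an atom of $E^*$ below $\varphi$. So $X$ has no atoms. By Kakutani's representation of AL-spaces, the band generated by $j_0x_0$ is $L_1(\mu)$ for an atomless probability $\mu$, with $j_0x_0=1$. Let $j$ be $j_0$ followed by the projection onto this band.
\end{proof}

\begin{thm}\label{rankone}
Let $E$ be a Banach lattice whose dual is not atomic. Let $F$ be a Banach lattice with a principal ideal $F_u=C(K)$, $u>0$, such that $K$ is $ccc$ and has a sequence of many-sided subsets with dense union. Then, for every $\varepsilon\in(0,1)$, there are $x_0\in E_+$ and an operator $T:E\To F$ with a modulus of rank one, such that
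$$|T|x_0=u\qquad\text{and}\qquad Ty\leq\varepsilon u\ \text{ whenever }|y|\leq x_0.$$
In particular, $(E,F)$ fails the Riesz--Kantorovich property.
\end{thm}

\begin{proof}
Let $(D_k)_k$ be the given sequence. Take $\mu$, $j$ and $x_0$ from Lemma~\ref{toL1}, and $h$ from Lemma~\ref{kernel}. Define $T,M:E\To C(K)\subseteq F$ by
$$Ty(t)=\int h(t)\,jy\,d\mu,\qquad My=\Big(\int jy\,d\mu\Big)u.$$
By Lemma~\ref{kernel}(1), $M\geq\pm T$ and $Ty\leq\varepsilon u$ for $|y|\leq x_0$. Also $Mx_0=u$. It remains to see that every $S:E\To F$ with $S\geq\pm T$ satisfies $S\geq M$. Note that $S$ is positive and $Ty\leq S|y|$ for all $y$, but $S$ need not take values in $F_u$.

Fix $x\in E_+$ and let $c=\int jx\,d\mu$, so that $Mx=cu$. Fix also $k\in\N$ and $\eta>0$, and write $m=m_k$, $A_i=A_{k,i}$.\\

\noindent\emph{Claim 1.} There are $x_1,\ldots,x_m\in E_+$ such that $\sum_i x_i\leq x$ and $\|jx_i-1_{A_i}jx\|_1\leq\eta$ for all $i$.\\

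\noindent\emph{Proof of the claim:} The set $j(E_+)$ is dense in $L_1(\mu)_+$. Take $z_i\in E_+$ with $jz_i$ close to $1_{A_i}jx$, and put
$$x_i=(z_1+\dots+z_i)\wedge x-(z_1+\dots+z_{i-1})\wedge x.$$
These vectors are positive and their sum is at most $x$. If the approximations are good enough, the estimate follows from the continuity of the lattice operations in $L_1(\mu)$.\\

\noindent\emph{Claim 2.} The function $f_i=Sx_i\wedge cu\in C(K)$ satisfies $f_i\geq\int_{A_i}jx\,d\mu-\eta$ on $D_k$.\\

\noindent\emph{Proof of the claim:} If $|y|\leq x_i$, then $Ty\leq Sx_i$ and $Ty\leq Mx$, so $Ty\leq f_i$. Moreover, $j[-x_i,x_i]$ is dense in $[-jx_i,jx_i]$: if $jy_n$ tends to an element of the latter interval, then $j((y_n\wedge x_i)\vee(-x_i))$ has the same limit. Hence, for $t\in V_{k,i}$,
$$f_i(t)\geq\sup_{|y|\leq x_i}\int h(t)\,jy\,d\mu=\int|h(t)|\,jx_i\,d\mu\geq\int_{A_i}jx\,d\mu-\eta.$$
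The claim follows because $f_i$ is continuous and $D_k\subseteq\overline{V_{k,i}}$.\\

Now $Sx\geq\sum_i Sx_i\geq\sum_i f_i$, so the function $Sx\wedge cu\in C(K)$ is at least $c-m\eta$ on $D_k$. Since $\eta$ was arbitrary, it equals $c$ on $D_k$. This holds for every $k$, and $\bigcup_kD_k$ is dense. We conclude that $Sx\wedge cu=cu$, that is, $Sx\geq Mx$.
\end{proof}

\begin{example}\label{interval}
In the proof above take $E=F=C[0,1]$, $u=x_0=1$, the inclusion $j:C[0,1]\To L_1[0,1]$, and the rational singletons as the sets $D_k$. We obtain an operator $T$ on $C[0,1]$ with $\|T\|\leq\varepsilon$ whose modulus sends each $f$ to the constant function $\int_0^1f$.
\end{example}

\section{Separable ranges}\label{SectionRanges}

The compact spaces $K$ for which $C(K)$ is a principal ideal of a separable Banach lattice $F$ were studied by Avil\'es, Mart\'inez-Cervantes, Rueda Zoca and Tradacete \cite{AMRT}. They are $ccc$, since disjoint normalized vectors of $F$ are at distance at least one, but they need not be separable or contain nontrivial convergent sequences. So we cannot rely on points, as in Example~\ref{interval}. We will instead read positive functionals on $F$ as measures on $K$, as in \cite[Section 3]{AMRT}, and use the supports of some of them.

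\begin{lem}\label{supports}
Let $F$ be a separable Banach lattice, and let $F_u=C(K)$ be a nonzero principal ideal with $F_u\cap F^a=\{0\}$. Then $K$ has a sequence of many-sided subsets with dense union.
\end{lem}

\begin{proof}
For $\psi\in F^*_+$, let $D(\psi)\subseteq K$ be the support of the Radon measure that represents $\psi|_{F_u}$. Consider
$$\mathcal M=\{\psi\in F^*_+:\|\psi\|\leq 1\text{ and }D(\psi)\text{ is many-sided}\}.$$

\noindent\emph{Claim.} If $0<v\in F_u$, then $\psi(v)>0$ for some $\psi\in\mathcal M$.\\

\noindent\emph{Proof of the claim:} Since $v\notin F^a$, there are $\eta>0$ and a disjoint sequence $(v_n)_n$ in $[0,v]$ with $\|v_n\|\geq\eta$. Take positive norm-one functionals $\varphi_n$ with $\varphi_n(v_n)\geq\eta$. The formula
$$\psi_n(y)=\sup_l\varphi_n(y\wedge lv_n),\qquad y\in F_+,$$
defines a functional $0\leq\psi_n\leq\varphi_n$ that vanishes on all vectors disjoint from $v_n$ and satisfies $\psi_n(v)\geq\eta$. As $F$ is separable, we can pass to a subsequence and suppose that $\psi_n$ converges weak$^*$ to some $\psi$. Then $\psi\geq0$, $\|\psi\|\leq1$ and $\psi(v)\geq\eta$.

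Given $m$, consider the pairwise disjoint open sets
$$O_i=\bigcup_{n\equiv i\ (\mathrm{mod}\ m)}\{t\in K: v_n(t)>0\},\qquad i=1,\ldots,m.$$
If $y\in C(K)$ vanishes on $O_i$, then $\psi_n(y)=0$ for infinitely many $n$, so $\psi(y)=0$. This shows that $D(\psi)\subseteq\overline{O_i}$ for every $i$. Hence $\psi\in\mathcal M$, and the claim is proved.\\

The dual ball of $F$ is weak$^*$ compact and metrizable, so $\mathcal M$ has a countable weak$^*$ dense subset $\mathcal M_0$. Suppose that a nonempty open subset of $K$ misses $D(\psi)$ for all $\psi\in\mathcal M_0$. A function $v>0$ supported in that open set is annihilated by $\mathcal M_0$, and therefore by $\mathcal M$. This contradicts the claim, so the sets $D(\psi)$, $\psi\in\mathcal M_0$, have dense union.
\end{proof}

\begin{thm}\label{ranges}
For a separable Banach lattice $F$ the following are equivalent:
\begin{enumerate}
\item $F^a$ is order dense in $F$.
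\item $(E,F)$ is pervasive for every vector lattice $E$.
\item $(E,F)$ has the Riesz--Kantorovich property for every vector lattice $E$.
\item $(E,F)$ has the Riesz--Kantorovich property for some Banach lattice $E$ whose dual is not atomic.
\end{enumerate}
\end{thm}

\begin{proof}
$[1\Rightarrow2]$ is Proposition~\ref{suffrange}, $[2\Rightarrow3]$ is Lemma~\ref{pervasive}, and $[3\Rightarrow4]$ is trivial.

$[4\Rightarrow1]$ If $F^a$ is not order dense, there is $u>0$ with $F_u\cap F^a=\{0\}$. The compact space of $F_u$ is $ccc$, so by Lemma~\ref{supports} we can apply Theorem~\ref{rankone} to $F$ and any Banach lattice $E$ whose dual is not atomic. Thus (4) fails.
\end{proof}

For the classical spaces, this decides the question pair by pair.

\begin{cor}\label{CK}
Let $E$ be a Banach lattice and $K$ a compact metric space. Then $(E,C(K))$ has the Riesz--Kantorovich property if and only if $E^*$ is atomic or the isolated points of $K$ are dense.
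\end{cor}

\begin{proof}
The ideal $C(K)^a$ contains the characteristic functions of the isolated points. Its elements vanish at every nonisolated point $t$, because $[0,|w|]$ contains a disjoint sequence of functions of norm at least $|w(t)|/2$ for each $w\in C(K)$. So $C(K)^a$ is order dense exactly when the isolated points are dense. Now use Theorem~\ref{ranges}, Proposition~\ref{suffdual} and Lemma~\ref{pervasive}.
\end{proof}

\begin{cor}
Let $F$ be a separable Banach lattice, and let $E$ be either a space $C(L)$ or a Banach lattice with order continuous norm. Then $(E,F)$ has the Riesz--Kantorovich property if and only if $E$ is scattered or $F^a$ is order dense in $F$.
\end{cor}

\begin{proof}
By Proposition~\ref{suffdomain}, Lemma~\ref{pervasive} and Theorem~\ref{ranges}, it is enough to see that $E^*$ is not atomic when $E$ is not scattered. In the first case, $L$ carries an atomless Radon probability. In the second, $E$ has a nonzero projection band without atoms, and an order continuous Banach lattice without atoms admits no nonzero lattice homomorphism into $\R$.
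\end{proof}

\section{Scattered domains}\label{SectionDomains}

\begin{thm}\label{domains}
For a vector lattice $E$ the following are equivalent:
\begin{enumerate}
\item $E$ is scattered.
\item $(E,F)$ is pervasive for every vector lattice $F$.
\item $(E,F)$ has the Riesz--Kantorovich property for every vector lattice $F$.
\end{enumerate}
If $E$ is a Banach lattice, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $(E,F)$ has the Riesz--Kantorovich property for every AM-space $F$ whose density character is at most that of $E$.
\end{enumerate}
\end{thm}

This time the range of the counterexample will be manufactured from $E$. We isolate first what the construction needs. Let $x\in E_+$, let $G$ be a Dedekind complete vector lattice and let $0<e\in G$. The regular operators from $E$ to $G$ form a vector lattice, and disjointness of operators refers to this lattice.

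\begin{defn}
A nonempty convex set $P$ of positive operators $\varphi:E\To G$ with $\varphi x=e$ is \emph{movable} if, for all $\varphi,\chi\in P$, every finite $Y\subseteq E$ and every $\eta>0$, there is $\psi\in P$ such that
$$\psi\wedge\chi=0\qquad\text{and}\qquad|\psi y-\varphi y|\leq\eta e\ \text{ for all }y\in Y.$$
It is \emph{boundedly movable} if moreover $E$ is a Banach lattice, $G=\R$, $e=1$, and $\psi$ can be chosen with $\|\psi\|$ bounded by a constant that depends only on $\varphi$.
\end{defn}

\begin{lem}\label{construction}
If $E$ admits a movable set, then $(E,F)$ fails the Riesz--Kantorovich property for some vector lattice $F$. If the set is boundedly movable, then $F$ can be taken to be an AM-space whose density character is at most that of $E$.
\end{lem}

\begin{proof}
For a net in $G$, write $g_d\to g$ if for every $\eta>0$ we have $|g_d-g|\leq\eta e$ eventually. These limits preserve inequalities and commute with the vector lattice operations. For operators, convergence will be pointwise.

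Let $P$ be the movable set and $C=\{a\varphi:a>0,\ \varphi\in P\}$. This set is stable under sums. Define the \emph{mass} of $\varphi\in C$ by $\varphi x=\mass(\varphi)e$.\\

\noindent\emph{Claim 1.} Every tuple $(\varphi_1,\ldots,\varphi_n)$ in $C$ is the limit of a net of tuples $(\psi_1,\ldots,\psi_n)$ of pairwise disjoint elements of $C$ with $\mass(\psi_l)=\mass(\varphi_l)$ for all $l$. If $P$ is boundedly movable, the net can be chosen norm bounded.\\

\noindent\emph{Proof of the claim:} After scaling, we may suppose that each $\varphi_l$ is in $P$. The net is indexed by the pairs $(Y,\eta)$. For each of them take $\psi_1=\varphi_1$, and obtain $\psi_l$ by applying the definition to $\varphi=\varphi_l$, with $\chi$ the average of $\psi_1,\ldots,\psi_{l-1}$. This proves the claim.\\

Let $X$ be the set of all tuples $s=(\alpha,\beta,\gamma_1,\ldots,\gamma_n)$, $n\geq2$, of pairwise disjoint elements of $C$ whose masses add up to $1$ and satisfy
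$$\mass(\alpha+\beta+\gamma_i)<\tfrac12\qquad\text{for all }i\leq n.$$
Claim 1, applied to eight copies of $\varphi/8$ with $\varphi\in P$, shows that $X$ is not empty. For $s\in X$ put
$$\sigma_s=\alpha+\beta+\gamma_1+\dots+\gamma_n,\qquad\tau_s=\alpha-\beta,$$
so that $|\tau_s|=\alpha+\beta$. Given $s\in X$ and $i\leq n$, let $\gamma=\sum_{l\neq i}\gamma_l$, and choose $n'\geq2$ with $\mass(\alpha+\beta+\gamma_i)+\mass(\gamma)/n'<1/2$. Apply Claim 1 to
$$\Big(\alpha+\frac{\gamma_i}2,\ \beta+\frac{\gamma_i}2,\ \underbrace{\frac{\gamma}{n'},\ldots,\frac{\gamma}{n'}}_{n'}\Big).$$
We get a net $(s(i,d))_d$ of elements of $X$, which we fix, such that
\begin{equation}\label{limits}
\sigma_{s(i,d)}\to\sigma_s,\qquad\tau_{s(i,d)}\to\tau_s,\qquad|\tau_{s(i,d)}|\to\alpha+\beta+\gamma_i.
\end{equation}

Define
$$F=\{f\in G^X: f(s(i,d))\to f(s)\text{ for all }s\text{ and }i\}.$$
This is a vector sublattice of $G^X$. By \eqref{limits}, the formulas $Ty(s)=\tau_sy$ and $My(s)=\sigma_sy$ define operators $T,M:E\To F$, and $M\geq\pm T$.\\

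\noindent\emph{Claim 2.} $M$ is the modulus of $T$.\\

\noindent\emph{Proof of the claim:} Let $S:E\To F$ satisfy $S\geq\pm T$, and define $S_s:E\To G$ by $S_sy=Sy(s)$. Then $S_s\geq\pm\tau_s$, so $S_s\geq|\tau_s|$ for every $s\in X$. Fix $s=(\alpha,\beta,\gamma_1,\ldots,\gamma_n)$. For $y\in E_+$ and $i\leq n$ we have $Sy(s(i,d))\geq|\tau_{s(i,d)}|y$. Since $Sy\in F$, we can take limits and obtain $S_sy\geq(\alpha+\beta+\gamma_i)y$. Therefore
$$S_s-\alpha-\beta\geq\gamma_1\vee\dots\vee\gamma_n=\gamma_1+\dots+\gamma_n.$$
So $S_s\geq\sigma_s$ for all $s$, that is, $S\geq M$.\\

If $|y|\leq x$, then $Ty(s)\leq|\tau_s|x\leq e/2$, whereas $Mx(s)=e$ for all $s$. Thus $Mx/2$ is an upper bound of $\{Ty:|y|\leq x\}$, and \eqref{RK} fails. The same is true if $F$ is replaced by any sublattice that contains the ranges of $T$ and $M$.

Suppose now that $P$ is boundedly movable, and that the nets were chosen bounded. The functions $f:X\To\R$ with
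$$\|f\|=\sup_{s\in X}\frac{|f(s)|}{\|\sigma_s\|}<\infty$$
form an AM-space $Z$, and $T$ and $M$ are contractions into $Z$. The weights $\|\sigma_{s(i,d)}\|$ are bounded along each net, so convergence in $Z$ implies uniform convergence along each net. It follows that $F\cap Z$ is closed in $Z$. The closed sublattice of $Z$ generated by $T(E)\cup M(E)$ is then contained in $F$, and it is the required AM-space.
\end{proof}

We now produce movable sets, starting with the Banach lattices that Theorem~\ref{rankone} does not reach.

\begin{lem}\label{movableBanach}
If $E$ is a Banach lattice with atomic dual that is not scattered, then $E$ admits a boundedly movable set.
\end{lem}

\begin{proof}
Let $J$ be a proper closed ideal such that $E/J$ has no atoms. The adjoint of the quotient map is a lattice isometry from $(E/J)^*$ onto an ideal of $E^*$. So $(E/J)^*$ is atomic, and a boundedly movable set for $E/J$ gives one for $E$. We may thus assume that $E$ is nonzero and has no atoms.

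Fix $x>0$. The set $\Lambda_x$ is nonempty because $E^*$ is atomic, and we will show that $P=\conv\Lambda_x$ is boundedly movable. Fix $\lambda\in\Lambda_x$, let $H$ be the band of functionals disjoint from $\lambda$, so that $E^*=\R\lambda\oplus H$, and let $B_H$ be its unit ball. Since $B_H$ is solid,
$$p(y)=\sup\{\varphi(y):\varphi\in B_H\}=\sup\{\varphi(|y|):0\leq\varphi\in B_H\}$$
is a lattice seminorm on $E$.\\

\noindent\emph{Claim 1.} There is $c>0$ such that $c\lambda\leq p$.\\

\noindent\emph{Proof of the claim:} If $B_H$ were weak$^*$ closed, then $H$ would be a weak$^*$ closed hyperplane, by the Krein--\v{S}mulian theorem. The ideal $p^{-1}(0)$ would then be one-dimensional, and $E$ would have an atom. So the weak$^*$ closure of $B_H$ contains some $\varphi\notin H$, and $|\varphi|\geq c\lambda$ for some $c>0$. We have $\varphi\leq p$, and as $p$ is a lattice seminorm, $c\lambda(y)\leq|\varphi|(|y|)\leq p(y)$ for all $y$.\\

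\noindent\emph{Claim 2.} Let $\Gamma\subseteq\Lambda_x$ be finite, and let $A$ be the set of linear combinations of elements of $\Lambda_x\setminus\Gamma$ with nonnegative coefficients and norm at most $1$. Then $c\lambda$ is in the weak$^*$ closure of $A$.\\

\noindent\emph{Proof of the claim:} Since $A$ is convex, it is enough to check that $c\lambda(y)\leq\sup_{\psi\in A}\psi(y)$ for all $y\in E$. As $0\in A$, we may suppose that $\lambda(y)>0$. By \eqref{separate} there is $w\in E_+$ with $\lambda(w)=0$ and $\lambda'(w)\geq\lambda(y)$ for all $\lambda'\in\Gamma\setminus\{\lambda\}$. Put
$$z=\big((y^+\wedge\lambda(y)x)-w\big)^+.$$
Then $0\leq z\leq y^+$, $z\in E_x$, $\lambda(z)=\lambda(y)$, and $\lambda'(z)=0$ for all $\lambda'\in\Gamma\setminus\{\lambda\}$.

Because $E^*$ is atomic, $p(z)$ is the supremum of $\varphi(z)$ over those $\varphi\in B_H$ that are finite sums of atoms. Given such a $\varphi$, let $\psi$ be obtained by deleting the atoms that vanish at $z$. Each remaining atom $\theta$ belongs to $H$ and has $\theta(z)>0$, so it is a positive multiple of an element of $\Lambda_x\setminus\Gamma$. It also has $\theta(y)^+=\theta(y^+)\geq\theta(z)>0$, so $\theta(y)\geq\theta(z)$. Hence $\psi\in A$ and $\psi(y)\geq\varphi(z)$. By Claim 1,
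$$\sup_{\psi\in A}\psi(y)\geq p(z)\geq c\lambda(z)=c\lambda(y),$$
which proves Claim 2.\\

If a net $\psi_d\in A$ converges weak$^*$ to $c\lambda$, then $\psi_d(x)\to c$. Dividing by $\psi_d(x)$, we see that $\lambda$ is a weak$^*$ limit of elements of $\conv(\Lambda_x\setminus\Gamma)$ of norm at most $2/c$, a bound that does not depend on $\Gamma$. Now let $\varphi,\chi\in P$, and take a finite $\Gamma\subseteq\Lambda_x$ with $\chi\in\conv\Gamma$. Approximating in this way each of the finitely many elements of $\Lambda_x$ that occur in $\varphi$, we obtain the required $\psi$.
\end{proof}

For a general vector lattice we replace functionals by evaluations at variable points.

\begin{lem}\label{movablegeneral}
If a vector lattice $E$ is not scattered, then it admits a movable set.
\end{lem}

\begin{proof}
Let $q:E\To Q$ be a quotient map onto a nonzero Archimedean vector lattice without atoms, and fix $x\in E_+$ with $qx>0$. By Yosida's theorem \cite[\S 45]{LZ}, the ideal $Q_{qx}$ is a uniformly dense sublattice of some $C(L)$, with $qx=1$. Truncating an approximation of a Urysohn function, we obtain:
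\begin{itemize}
\item[$(*)$] If $O\subseteq L$ is open and $l\in O$, there is $z\in[0,x]$ such that $qz$ equals $1$ at $l$ and vanishes outside $O$.
\end{itemize}
In particular $L$ has no isolated points, since $Q$ has no atoms.

For a compact space $W$, let $\mathcal D(W)$ be the vector lattice of continuous real functions defined on dense open subsets of $W$, two of them being identified when they agree on their common domain. For $y\in E_+$, let $\hat y:L\To[0,\infty]$ be the pointwise supremum of the functions $q(y\wedge nx)$. It is continuous, because $\hat y\wedge n=q(y\wedge nx)$ for every $n$. It is finite on a dense open set: if $\hat y=\infty$ on a nonempty open set $O$, an element $z$ as in $(*)$ would satisfy $0<n\,qz\leq qy$ for all $n$. The map $y\mapsto\hat y$ is positively homogeneous and preserves finite infima, and it is additive because
$$(y+y')\wedge nx\leq y\wedge nx+y'\wedge nx\leq(y+y')\wedge2nx.$$
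So it extends to a lattice homomorphism $y\mapsto\hat y$ from $E$ to $\mathcal D(L)$. We take $\{l:\widehat{|y|}(l)<\infty\}$ as the domain of $\hat y$.

Let $W=L^\N$, $G=\mathcal D(W)^\delta$ and $e=1$. By an \emph{index} we mean a locally constant function $\nu$ from a dense open subset of $W$ into $\N$. Since the coordinate projections are open maps, each index defines a lattice homomorphism $\lambda_\nu:E\To\mathcal D(W)\subseteq G$ by
$$(\lambda_\nu y)(\omega)=\hat y(\omega_{\nu(\omega)}),\qquad\omega=(\omega_n)_n,$$
and $\lambda_\nu x=e$. Two indices are \emph{apart} if they differ at every point of their common domain.\\

\noindent\emph{Claim 1.} If $\nu$ and $\nu'$ are apart, then $\lambda_\nu\wedge\lambda_{\nu'}=0$.\\

\noindent\emph{Proof of the claim:} Otherwise there are $y\in E_+$ and $g\in\mathcal D(W)$ with $0<g\leq(\lambda_\nu\wedge\lambda_{\nu'})y$. Since $L$ has no isolated points, we can find $\omega$ such that $g(\omega)>0$, and $l=\omega_{\nu(\omega)}$ and $l'=\omega_{\nu'(\omega)}$ are distinct points of the domain of $\hat y$. By $(*)$, take $z\in[0,x]$ with $\hat z(l)=0$ and $\hat z(l')=1$, and let $y'=y\wedge nz$ with $n>\hat y(l')$. The function $\lambda_\nu y'+\lambda_{\nu'}(y-y')$ dominates $g$, but it is defined and equal to zero at $\omega$. This is a contradiction.\\

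\noindent\emph{Claim 2.} Given an index $\nu$, a finite set $\Gamma$ of indices, a finite set $Y\subseteq E$ and $\eta>0$, there is an index $\nu'$, apart from every element of $\Gamma$, such that $|\lambda_{\nu'}y-\lambda_\nu y|\leq\eta e$ for all $y\in Y$.\\

\noindent\emph{Proof of the claim:} We may suppose that $\nu\in\Gamma$. Let $O$ be the dense open set where all the indices in $\Gamma$ and all the functions $\lambda_\nu y$, $y\in Y$, are defined. For $n\in\N$, let $O_n$ be the open set of those $\omega\in O$ such that $n\neq\kappa(\omega)$ for all $\kappa\in\Gamma$, and such that for all $y\in Y$ the value $\hat y(\omega_n)$ is defined and
$$|\hat y(\omega_n)-\hat y(\omega_{\nu(\omega)})|<\eta.$$
The union of the sets $O_n$ is dense. Indeed, any nonempty open set contains a nonempty basic open set $B\subseteq O$ on which all the indices in $\Gamma$ are constant. Take $n$ larger than these constants and than the coordinates that determine $B$. If $\omega\in B$ and we replace $\omega_n$ by $\omega_{\nu(\omega)}$, we obtain a point of $B\cap O_n$. Consequently the pairwise disjoint open sets $O_n\setminus\bigcup_{k<n}\overline{O_k}$ also have dense union, and we define $\nu'$ to be $n$ on the $n$-th of them. This proves Claim 2.\\

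Let $P$ be the convex hull of all the operators $\lambda_\nu$. Given $\varphi,\chi\in P$, $Y$ and $\eta$, write $\varphi$ and $\chi$ as convex combinations, and let $\Gamma$ be the set of indices used for $\chi$. Replace each $\lambda_\nu$ in $\varphi$ by the operator $\lambda_{\nu'}$ from Claim 2. The resulting $\psi\in P$ approximates $\varphi$ as required, and it is disjoint from $\chi$ by Claim 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{domains}]
$[1\Rightarrow2]$ is Proposition~\ref{suffdomain}, $[2\Rightarrow3]$ is Lemma~\ref{pervasive}, and $[3\Rightarrow4]$ is trivial.

$[3\Rightarrow1]$ follows from Lemmas~\ref{movablegeneral} and~\ref{construction}.

$[4\Rightarrow1]$ Let $E$ be a Banach lattice that is not scattered. If $E^*$ is not atomic, then $(E,C[0,1])$ fails the Riesz--Kantorovich property by Theorem~\ref{rankone}. If $E^*$ is atomic, apply Lemmas~\ref{movableBanach} and~\ref{construction}.
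\end{proof}

The AM-spaces in condition (4) cannot be replaced by spaces $C(K)$.

\begin{example}\label{LWexample}
Lacey and Wojtaszczyk \cite{LW} constructed an AM-space $E$ without atoms whose dual is $\ell_1$. By Proposition~\ref{suffdual} and Lemma~\ref{pervasive}, $(E,C(K))$ has the Riesz--Kantorovich property for every compact $K$. However, $E$ is separable and not scattered, so the property fails for $(E,F)$ with $F$ some separable AM-space.
\end{example}

\section{A digression: pairs that are not pervasive}\label{SectionPervasive}

All our positive results so far came from Lemma~\ref{pervasive}. The converse of that lemma is false, and the same example shows that separability is needed to pass from (4) to (1) or (2) in Theorem~\ref{ranges}.

\begin{prop}
Let $K=\beta\N\setminus\N$. The pair $(C(L),C(K))$ has the Riesz--Kantorovich property for every compact space $L$, but it is not pervasive when $C(L)=C(K)^\delta$.
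\end{prop}

\begin{proof}
We use three standard facts \cite{Walker}: nonempty $G_\delta$ subsets of $K$ have nonempty interior, nonempty clopen subsets of $K$ are homeomorphic to $K$, and $K$ is not extremally disconnected.

Let $T:C(L)\To C(K)$ have modulus $M$, and put $Ny(t)=|T^*\delta_t|(y)$. For $y\geq0$, the function $Ny$ is the pointwise supremum of $\{Ty':|y'|\leq y\}$, so it is lower semicontinuous and $Ny\leq My$. The function $N1$ is continuous at the points of a dense $G_\delta$ set, hence at those of a dense open set $O$. If $0\leq y\leq1$, the lower semicontinuous functions $Ny$ and $N(1-y)$ add up to $N1$, so both are continuous on $O$. By linearity, $Ny$ is continuous on $O$ for all $y$. For $w\in C(K)$ with $0\leq w\leq1$ and closed support inside $O$, the formula $Uy=w\cdot(My-Ny)$ thus defines a positive operator into $C(K)$ with $M-U\geq\pm T$. So $U=0$. It follows that $My=Ny$ on the dense set $O$, and this gives \eqref{RK}.

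Now let $C(L)=C(K)^\delta$. A nonzero positive operator $U:C(L)\To C(K)$ below the identity of $C(L)$ must be the multiplication by $w=U1\in C(K)$. Take a nonempty clopen set $B\subseteq K$ on which $w$ does not vanish. Then $1_Bf=(1_B/w)Uf\in C(K)$ for all $f\in C(K)^\delta$. So $C(B)$ is Dedekind complete and $B$ is extremally disconnected, a contradiction.
\end{proof}

\section{Open questions}

The space $L_\infty[0,1]$ is Dedekind complete and has trivial order continuous part, so a nonseparable version of Theorem~\ref{ranges} would need a different condition.

\begin{prob}
Which compact spaces $K$ are such that $(E,C(K))$ has the Riesz--Kantorovich property for every Banach lattice $E$? Is $\beta\N\setminus\N$ one of them?
\end{prob}

When $F$ is a separable Banach lattice, Theorems~\ref{ranges} and~\ref{domains} decide whether $(E,F)$ has the property for every Banach lattice $E$, except for the domains that have an atomic dual without being scattered. Example~\ref{LWexample} shows that these behave differently.

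\begin{prob}
Let $E$ be the space of Example~\ref{LWexample}. For which separable Banach lattices $F$ does $(E,F)$ have the Riesz--Kantorovich property?
\end{prob}

\end{document}
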